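\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D^*_z}
\newcommand{\hp}{\widehat\phi}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Low-lying zeros of quadratic Dirichlet $L$-functions]{Low-lying zeros of quadratic Dirichlet $L$-functions:\\ lower order terms for closed support and almost prime conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Generalized Riemann Hypothesis, Fiorilli, Parks and S\"odergren expanded the smoothly weighted $1$-level density of the family $L(s,\chi_{8d})$ in descending powers of $\log X$, for Fourier support in $(-2,2)$. We prove that the expansion holds on the closed interval $[-2,2]$ and without smoothing, and we give every coefficient in closed form. The expansion persists, with no loss of support, when $d$ is required to have no prime factor below $\exp((\log X)^{1-\eps})$. If $d$ has no prime factor below $X^\eta$, the Katz--Sarnak prediction holds on $[-2,2]$ up to $O_A(\eta^A)$ for every $A$. We do not reach a fixed support larger than $[-2,2]$.
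\end{abstract}

\maketitle

\section{Introduction}

Following Montgomery's work on pair correlation \cite{Mo}, \"Ozl\"uk and Snyder \cite{OS}, and independently Katz and Sarnak (see \cite{KS}), determined the $1$-level density of low-lying zeros of quadratic Dirichlet $L$-functions. They assumed the Generalized Riemann Hypothesis (GRH), and took test functions whose Fourier transform is supported in $[-\sigma,\sigma]$ with $\sigma<2$. Fiorilli, Parks and S\"odergren \cite[Theorem 1.1]{FPS1} refined this to a full asymptotic expansion, which they derived from a formula with error $O(X^{\sigma/6-1/3+\eps})$. In \cite{FPS2} they matched the first lower order term with the Ratios Conjecture (cf.\ \cite{CS}). Later \v Cech \cite{Ce} obtained the prediction of that conjecture with error $O(X^{\sigma/4-1/2+\eps})$ in a closely related family.

These refinements need $\sigma<2$, a smooth weight, and a set of conductors of positive density. For prime conductors the known range is only $\sigma<1$ (Andrade and Baluyot \cite{AB}), which stops short of the phase transition at $\sigma=1$. In this paper we relax all three requirements at once.

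For $z\geq3$, let $\A_z$ be the set of squarefree integers, of either sign, with no prime factor less than $z$. We study the family
$$\mathcal F_z^*(X):=\{L(s,\chi_{8d}):\ d\in\A_z,\ |d|\leq X\},\qquad \chi_{8d}:=\leg{8d}{\cdot}.$$
The family of \cite{FPS1} is the case $z=3$. As there, we put $L:=\log(X/2\pi e)$ and
$$D_X(\chi;\phi):=\sum_{\gamma_\chi}\phi\Big(\gamma_\chi\frac L{2\pi}\Big),$$
where $\frac12+i\gamma_\chi$ runs over the nontrivial zeros of $L(s,\chi)$. Test functions $\phi$ are real and even. We write $\hp(u):=\int\phi(x)e^{-2\pi ixu}dx$ and $\|\phi\|_k:=\max_{j\leq k}\sup|\hp^{(j)}|$.

Call an even function $w\geq0$ \emph{admissible} if $\int w>0$ and $w(x)=\nu([x,\infty))$ for $x>0$, where $\nu$ is a finite signed measure on $(0,\infty)$ with $\int y^2d|\nu|(y)<\infty$. This covers the Schwartz weights of \cite{FPS1}, as well as the indicator function of $[-1,1]$. The Mellin transform of $w$ is
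\begin{equation}\label{mellin}
\M w(s):=\int_0^\infty w(x)x^{s-1}dx=\frac1s\int y^s\,d\nu(y)\qquad(0<\Re s<2).
\end{equation}
The $1$-level density of our family is
$$\D(\phi;X):=\frac1{W_z^*(X)}\sum_{d\in\A_z}w\Big(\frac dX\Big)D_X(\chi_{8d};\phi),\qquad W_z^*(X):=\sum_{d\in\A_z}w\Big(\frac dX\Big).$$

The lower order terms are generated by two functions. Set $\zeta_z(s):=\zeta(s)\prod_{p<z}(1-p^{-s})$ and
\begin{align*}
F(r)&:=r\bigg(\log(8e)+\frac{\M w'(1)}{\M w(1)}+\frac{\Gamma'}{\Gamma}\Big(\frac12+r\Big)+2\frac{\zeta_3'}{\zeta_3}(1+2r)+\sum_{p\geq z}\frac{2\log p}{(p+1)(p^{1+2r}-1)}\bigg),\\
H(r)&:=\frac{4\Gamma(1+r)\cos(\pi r/2)}{(4\pi^2e)^r}\big(2^{r-1}-2^{-r}\big)\zeta(2r)\frac{\zeta_z(2)}{\zeta_z(2-2r)}\frac{\M w(1-r)}{\M w(1)}.
\end{align*}
Their Taylor series at $0$ have the form $F(r)=-1+\sum_{k\geq1}f_kr^k$ and $H(r)=1+\sum_{k\geq1}h_kr^k$.

\begin{theorem}\label{main}
Assume GRH. Fix an admissible weight $w$ and $K,A\in\mathbb N$, and let $B:=\max\{2A+6,K+2\}$. There is $\eta_0=\eta_0(w)>0$ with the following property. If $X$ is large in terms of $w$, $3\leq z\leq X^{\eta_0}$, $2\leq\sigma\leq\frac94$, and $\phi$ is a Schwartz test function with $\supp\hp\subset[-\sigma,\sigma]$, then
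\begin{multline*}
\D(\phi;X)=\hp(0)-\frac12\int_{-1}^1\hp(u)\,du+\sum_{k=1}^K(-1)^{k-1}\frac{f_k\hp^{(k-1)}(0)+h_k\hp^{(k-1)}(1)}{L^k}\\
+O_{w,K,A}\bigg(\|\phi\|_B\bigg(\frac1{L^{K+1}}+\Big(\frac{\log z}{\log X}\Big)^A+(\sigma-2)^A\bigg)\bigg).
\end{multline*}
With $\gamma$ denoting Euler's constant, the first coefficients are
$$f_1=-h_1=\log\big(8e^{1+\gamma}\big)+\frac{\M w'(1)}{\M w(1)}+2\sum_{p\geq z}\frac{\log p}{p^2-1}.$$
\end{theorem}

Take $z=3$, $\sigma=2$ and $A=K+1$, and re-expand $L^{-k}$ in powers of $1/\log X$. This gives \cite[Theorem 1.1]{FPS1} on the closed interval $[-2,2]$, with the sharp cutoff $|d|\leq X$ allowed. The values of $f_1$ and $h_1$ then agree with those in \cite{FPS1,FPS2}. On taking $A$ larger, we see that the expansion holds to every order, uniformly for $\hp$ in bounded subsets of $C^\infty$, as long as
$$\sigma\leq2+(\log X)^{-\eps}\qquad\text{and}\qquad z\leq\exp\big((\log X)^{1-\eps}\big).$$
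At the top of this range the conductors have density $\asymp(\log X)^{-1+\eps}$, close to that of the primes.

When $z=X^\eta$, each $d\in\A_z$ with $|d|\leq X$ has at most $1/\eta$ prime factors. For small $\eta$, Theorem \ref{main} thus exhibits the phase transition at $1$ among conductors with a bounded number of prime factors. It also has the following consequence, to be compared with the proportions $\frac{15}{16}$ for all conductors \cite{OS} and $\frac34$ for prime conductors \cite{AB}.

\begin{corollary}\label{nonvanishing}
Assume GRH. For every $\eps>0$ there is $\eta>0$ such that, for large $X$, at least a proportion $\frac{15}{16}-\eps$ of the $L$-functions in $\mathcal F^*_{X^\eta}(X)$ do not vanish at $s=\frac12$.
\end{corollary}

We deduce Theorem \ref{main} from Theorem \ref{precise}. For $z=3$ and $1\leq\sigma<2$, the latter has error $O(X^{\sigma/4-1/2}(\log X)^4)$. This is \v Cech's exponent, now with neither smoothing nor a factor $X^\eps$.

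One would most like the expansion for every fixed support, and for prime conductors. We prove neither. In particular, the term $(\sigma-2)^A$ comes from the flatness of $\hp$ at the end of its support, and reflects no new cancellation among primes larger than $X^2$. Section \ref{lattice} describes an obstruction to going further.

Proofs of GRH for Dirichlet $L$-functions have recently been announced; see \cite{AC,Li}. We have not checked them, and we keep GRH as a hypothesis. It is used only for real characters.

The proof has three steps. First we dualize the sum over $d$, as Katz--Sarnak and \cite{FPS1} do by Poisson summation; we use the Mellin form of this step, as in \cite{Ce}. Among all odd multiples of $q$, squarefree or not, the dual main term turns out to be \emph{exactly} proportional to $1/q$, and the error loses only powers of $\log X$. Next, GRH makes $D_X(\chi;\psi)$ nonnegative when $\psi\geq0$, so a sieve can be applied to the sums over zeros. Sieves were combined with nonnegative central values in \cite{HL} and \cite{BP}. Finally, the same positivity controls the part of $\hp$ near the end of its support.

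\section{Preliminary results for the family $\mathcal F_z^*(X)$}\label{prelim}

From now on we assume GRH, and $X$ is large. In this section $3\leq z\leq X$ and $1\leq\sigma\leq2$. We suppose that $\hp\in C^4$ is supported in $[-\sigma,\sigma]$, and that $\|\phi\|_4\leq1$. All implied constants are absolute. The summation variables $d$ and $n$ are \emph{odd and positive}. Put
$$P:=e^{\sigma L},\qquad g(y):=\hp\Big(\frac{\log y}L\Big),\qquad\Phi(r):=\int_{\mathbb R}\hp(u)e^{Lru}du.$$
Integration by parts and Mellin inversion give, for every real $c$,
\begin{equation}\label{Phi}
\Phi(r)\ll\frac{P^{|\Re r|}}{(1+L|r|)^4},\qquad g(y)=\frac L{2\pi i}\int_{(c)}\Phi(r)y^{-r}dr.
\end{equation}

\subsection{Explicit formula and prime sums}

In order to sieve, we extend the explicit formula to all odd $d$. Define
\begin{multline}\label{adef}
a(d;\phi):=\frac{\hp(0)}L\log\frac{4d}\pi+I-\frac2L\sum_{\substack{p>2\\ j\geq1}}\frac{\log p}{p^j}g(p^{2j})\big(1-\mathbf 1_{p\mid d,\ p\geq z}\big)\\
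-\frac2L\sum_{\substack{p\equiv1\,(4)\\ k\geq1\text{ odd}}}\frac{\log p}{p^{k/2}}g(p^k)\leg{2d}p,
\end{multline}
where $I:=\frac1{2\pi i}\int_{(1/L)}\frac{\Gamma'}{\Gamma}(\frac12+r)\Phi(r)\,dr\ll1$.

\begin{lemma}[Explicit Formula]\label{explicit}
Write $d=d_0b^2$ with $d_0$ squarefree. If $d\in\A_z$, then
$$a(d;\phi)=\tfrac12\big(D_X(\chi_{8d_0};\phi)+D_X(\chi_{-8d_0};\phi)\big).$$
For every odd $d\leq X^2$, the same holds with an error $O(1)$.
\end{lemma}

\begin{proof}
For a primitive real character $\chi$ of conductor $N>1$ and parity $\mathfrak a\in\{0,1\}$, the explicit formula (see \cite[Theorem 12.13]{MV}) can be written as
$$D_X(\chi;\phi)=\frac1{2\pi}\int_{\mathbb R}\Phi(it)\Big(\log\frac N\pi+\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a+it}2\Big)\Big)dt-\frac2L\sum_{p,k}\frac{\chi(p^k)\log p}{p^{k/2}}g(p^k).$$
Average this over $\chi=\chi_{\pm8d_0}$. Odd powers of primes $p\equiv3\bmod4$ cancel. By the duplication formula, the gamma terms average to $\frac{\Gamma'}\Gamma(\frac12+it)-\log2$. This proves the first claim.

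For general $d$, the average differs from \eqref{adef} only by $2\hp(0)(\log b)/L$ and in the terms with $p\mid d$. These contribute $O(\log d/L)$ in total.
\end{proof}

\begin{lemma}\label{primes}
For $m\in\mathbb N$ and $-1\leq\Re s\leq\frac12$, we have
$$\Sigma(m,s):=\sum_{p\equiv1\,(4)}\leg mp\frac{\log p}{p^s}g(p)=\frac L2\mathbf 1_{m=\square}\,\Phi(1-s)+O\big(LP^{\frac12-\Re s}\log(m(|s|+2))\big).$$
\end{lemma}

\begin{proof}
Let $\chi$ be one of the characters $\leg{\pm4m}\cdot$ modulo $4m$. It is principal exactly when the sign is $+$ and $m$ is a square. By \eqref{Phi},
$$\sum_{p,k}\frac{\chi(p^k)\log p}{p^{ks}}g(p^k)=-\frac L{2\pi i}\int_{(3)}\frac{L'}L(s+r,\chi)\Phi(r)\,dr.$$
Move the contour to $\Re(s+r)=\frac12+\frac1L$. A principal character gives the residue $L\Phi(1-s)$. On the new line, GRH and the partial fraction expansion \cite[Lemmas 12.1 and 12.6]{MV} bound the logarithmic derivative by $O(L\log(m(|s+r|+2)))$. So the integral is admissible, by \eqref{Phi}. The terms with $k\geq2$ are $O(LP^{1/2-\Re s})$. It remains to average over the two signs.
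\end{proof}

Put $S(n):=-\frac2L\Sigma(2n,\frac12)$. Since $2n$ is never a square, Lemma \ref{primes} gives
\begin{equation}\label{pointwise}
S(n)\ll\log(2n),\qquad a(d;\phi)\ll\log(2d).
\end{equation}

\subsection{The dual sum}

Let $G(s):=\pi^{s-1/2}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$, and define
$$Z(s):=G(s)\big(2^{-s}-2^{s-1}\big)\zeta(2-2s)\Phi(1-s),\qquad T(Y):=\frac1{2\pi i}\int_{(1-1/L)}Z(s)Y^s\frac{ds}s.$$
The function $Z(s)/s$ is holomorphic for $\Re s<1$, because $G(0)=0$ and $2^{-s}-2^{s-1}$ vanishes at $s=\frac12$. In the strip $-\frac1L\leq\Re s<1$, Stirling's formula and convexity give
$$Z(s)\ll\big(|1-s|^{-1}+|1-s|\big)|\Phi(1-s)|.$$
Hence, for all $Y>0$,
\begin{equation}\label{Tbound}
T(Y)\ll Y^{1-1/L},\qquad T'(Y)\ll Y^{-1/L}.
\end{equation}

\begin{lemma}\label{dual}
Let $q\leq X$ be odd and squarefree, and let $0<Y\leq X^2$. Then
$$\sum_{\substack{n\leq Y\\ q\mid n}}S(n)=\frac{T(Y)}q+O\big(L^2P^{\frac14}(Y/q)^{\frac12}\big).$$
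\end{lemma}

\begin{proof}
Denote the sum by $S_q(Y)$. By \eqref{pointwise} and \eqref{Tbound}, we have $S_q(Y)\ll LY/q$ and $T(Y)/q\ll(Y/q)^{1-1/L}$. This suffices if $Y/q<P^{1/2}$. We may therefore assume that
$$\Delta:=(qP^{1/2}/Y)^{1/2}\leq1.$$
By \eqref{pointwise} and Mellin inversion,
\begin{equation}\label{smoothed}
S_q(Y)+O\Big(L\Big(\frac{\Delta Y}q+1\Big)\Big)=\frac1\Delta\int_0^\Delta S_q(Ye^h)\,dh=\frac1{2\pi i}\int_{(2)}Z_q(s)Y^s\frac{e^{\Delta s}-1}{\Delta s^2}\,ds,
\end{equation}
where
$$Z_q(s):=\sum_{q\mid n}\frac{S(n)}{n^s}=-\frac2{Lq^s}\sum_{p\equiv1\,(4)}\frac{\log p}{\sqrt p}g(p)\leg qp\Big(\leg2p-2^{-s}\Big)L\Big(s,\leg\cdot p\Big).$$
The last sum is finite, and its characters are even and primitive. So $Z_q$ is entire, vanishes at $0$, and is $O_X((1+|s|)^{3/4})$ for $\Re s\geq-\frac1L$. We may thus move the contour to $\Re s=-\frac1L$ without meeting a pole.

On that line the functional equation reads
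$$L\Big(s,\leg\cdot p\Big)=G(s)p^{\frac12-s}\sum_{t\geq1}\leg tp t^{s-1},$$
and the series converges absolutely. Therefore
$$Z_q(s)=-\frac{2G(s)}{Lq^s}\sum_{t\geq1}t^{s-1}\big(\Sigma(2qt,s)-2^{-s}\Sigma(qt,s)\big).$$
Now apply Lemma \ref{primes}. The integer $2qt$ is a square exactly when $t=2qm^2$, and $qt$ is a square exactly when $t=qm^2$. The corresponding sums of $t^{s-1}$ are $(2q)^{s-1}\zeta(2-2s)$ and $q^{s-1}\zeta(2-2s)$. So the main terms add up to $Z(s)/q$. For the error terms we use $q^{1/L}\ll1$, together with
$$\sum_{t\geq1}\frac{\log(2qt)}{t^{1+1/L}}\ll L^2,\qquad G(s)\log(|s|+2)\ll|s|^{\frac34}.$$
We obtain
$$Z_q(s)=\frac{Z(s)}q+O\big(L^2P^{\frac12}|s|^{\frac34}\big)\qquad(\Re s=-\tfrac1L).$$

The kernel in \eqref{smoothed} is $O(|s|^{-1}\min\{1,(\Delta|s|)^{-1}\})$, and $Y\geq1$. Hence the error term contributes $O(L^2P^{1/2}\Delta^{-1})$. In the main term we move the contour to $\Re s=1-\frac1L$. By \eqref{Tbound}, this term equals
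$$\frac1{q\Delta}\int_0^\Delta T(Ye^h)\,dh=\frac{T(Y)}q+O\Big(\frac{\Delta Y}q\Big).$$
The lemma follows, since $\Delta Y/q=P^{1/2}\Delta^{-1}=P^{1/4}(Y/q)^{1/2}$.
\end{proof}

Let $\Pi:=\prod_{2<p<z}p$. The sieve will remove all multiples of the primes dividing $\Pi$, so we need only exclude squares of the remaining primes. This is what preserves the exact density $1/q$. Let $\kappa(d)=1$ if no prime $p\geq z$ has $p^2\mid d$, and let $\kappa(d)=0$ otherwise. Then
\begin{equation}\label{kappa}
\kappa(d)=\sideset{}{'}\sum_{b^2\mid d}\mu(b),
\end{equation}
where the prime restricts to positive $b\in\A_z$. Define
\begin{multline*}
M(Y):=\frac Y{2\zeta_z(2)}\bigg(\frac{\hp(0)}L\log\frac{4Y}{\pi e}+I-\frac2L\sum_{\substack{p>2\\ j\geq1}}\frac{\log p}{p^j}g(p^{2j})\Big(1-\frac{\mathbf 1_{p\geq z}}{p+1}\Big)\bigg)\\
+\sideset{}{'}\sum_b\mu(b)T\Big(\frac Y{b^2}\Big).
\end{multline*}
By \eqref{Tbound},
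\begin{equation}\label{Mbound}
M(Y)\ll Y+Y^{\frac12}\quad(0<Y\leq X^2),\qquad M(Y)\ll Y\log Y\quad(Y>X^2).
\end{equation}

\begin{proposition}\label{typeI}
Let $q\mid\Pi$, $q\leq X$ and $0<Y\leq X^2$. With $U:=(Y/q)^{1/2}$, we have
\begin{align}
\sum_{\substack{d\leq Y\\ q\mid d}}\kappa(d)&=\frac Y{2q\zeta_z(2)}+O(U),\label{count}\\
\sum_{\substack{d\leq Y\\ q\mid d}}\kappa(d)a(d;\phi)&=\frac{M(Y)}q+O\big(L^3P^{\frac14}U\big).\label{level}
\end{align}
\end{proposition}

\begin{proof}
If $Y<q$, the sums are empty and the claims follow from \eqref{Mbound}. So let $Y\geq q$. We insert \eqref{kappa}, noting that $(b,2q)=1$ and that only $b\leq U$ contribute. Counting odd multiples of $qb^2$ and completing the sum over $b$ gives \eqref{count}. In the same way, for a prime $p\geq z$,
$$\sum_{\substack{d\leq Y\\ pq\mid d}}\kappa(d)=\frac Y{2q}\sideset{}{'}\sum_b\frac{\mu(b)}{[b^2,p]}+O(U)=\frac Y{2q\zeta_z(2)(p+1)}+O(U).$$
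Partial summation in \eqref{count} gives
$$\sum_{\substack{d\leq Y\\ q\mid d}}\kappa(d)\log d=\frac{Y\log(Y/e)}{2q\zeta_z(2)}+O(LU).$$
So the first three terms of \eqref{adef} yield the first line of $M(Y)$, divided by $q$, with error $O(LU)$.

For the last term of \eqref{adef}, write $d=b^2n$ with $q\mid n$. That term equals $S(n)+\sum_{2<p\leq P}c_p(b)\leg{2n}p$, where $c_p(b)$ is independent of $n$ and
$$c_p(b)\ll\frac{\log p}L\big(p^{-\frac32}+\mathbf 1_{p\mid b}\,p^{-\frac12}\big).$$
By the P\'olya--Vinogradov inequality, the sum of $\leg{2n}p$ over odd multiples of $q$ in any interval is $O(p^{1/2}\log p)$. Hence the terms with $c_p(b)$ contribute $O(L)$ for each $b\leq U$. By Lemma \ref{dual}, the terms $S(n)$ contribute
$$\frac1q\sideset{}{'}\sum_{b\leq U}\mu(b)T\Big(\frac Y{b^2}\Big)+O\bigg(L^2P^{\frac14}\sum_{b\leq U}\frac Ub\bigg).$$
By \eqref{Tbound}, completing the sum over $b$ costs $O\big(\sum_{b>U}(U/b)^{2-2/L}\big)=O(U)$. This proves \eqref{level}.
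\end{proof}

\section{Lower order terms}

\subsection{Support inside $(-2,2)$}

We use the fundamental lemma of sieve theory \cite[Lemma 6.8]{FI} in the following form. If $Q\geq z^{10}$, there are real numbers $\lambda_q^\pm$ with $|\lambda_q^\pm|\leq1$, supported on the divisors $q\leq Q$ of $\Pi$, such that $\theta^\pm(d):=\sum_{q\mid d}\lambda_q^\pm$ satisfy
\begin{equation}\label{FL}
\theta^-(d)\leq\mathbf 1_{(d,\Pi)=1}\leq\theta^+(d),\qquad\sum_q\frac{\lambda_q^\pm}q=V\big(1+O(Q^{-1/\log z})\big).
\end{equation}
Here $V:=\prod_{p\mid\Pi}(1-\frac1p)\gg1/\log z$.

We also fix the majorant
$$\psi(x):=\int_{-1}^1\Big(\frac{\sin(x-t)}{x-t}\Big)^6dt.$$
It is even, and $\psi(x)\asymp(1+|x|)^{-6}$. Its Fourier transform is of class $C^4$ and supported in $[-1,1]$. Put
$$\mathcal N(\phi):=\|\phi\|_4+\sup_{x\in\mathbb R}\frac{|\phi(x)|}{\psi(x)}.$$
Then $\mathcal N(\psi)\ll1$, and $\mathcal N(\phi)\ll\|\phi\|_6$ whenever $\hp\in C^6$ is supported in $[-3,3]$.

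\begin{theorem}\label{precise}
Assume GRH, and let $w$ be admissible. Let $1\leq\sigma\leq2$, $z\geq3$ and $z^{10}\leq Q\leq X$. Suppose that
$$\mathcal E:=Q^{-1/\log z}+L^4Q^{\frac12}X^{\frac\sigma4-\frac12}$$
is sufficiently small in terms of $w$. If $\hp\in C^4$ is supported in $[-\sigma,\sigma]$, then
$$\D(\phi;X)=\hp(0)+\frac1{2\pi i}\int_{(1/L)}\big(F(r)+H(r)e^{-Lr}\big)\Phi(r)\frac{dr}r+O_w\big(\mathcal N(\phi)\mathcal E\big).$$
For $z=3$, the same holds with $\mathcal E:=L^4X^{\sigma/4-1/2}$.
\end{theorem}

\begin{proof}
We may assume that $\mathcal N(\phi)=1$. As in Section \ref{prelim}, $d$ is odd and positive. All ordinates $\gamma_\chi$ are real, so $|D_X(\chi;\phi)|\leq D_X(\chi;\psi)$. Lemma \ref{explicit} therefore gives an absolute constant $C$ such that
$$|a(d;\phi)|\leq a(d;\psi)+C\qquad(d\leq X^2).$$
The indicator function of $\A_z$ is $\kappa(d)\mathbf 1_{(d,\Pi)=1}$. Hence, for $Y\leq X^2$,
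$$\bigg|\sum_{\substack{d\leq Y\\ d\in\A_z}}a(d;\phi)-\sum_{d\leq Y}\theta^+(d)\kappa(d)a(d;\phi)\bigg|\leq\sum_{d\leq Y}\big(\theta^+(d)-\theta^-(d)\big)\kappa(d)\big(a(d;\psi)+C\big).$$
We evaluate the sums containing $\theta^\pm$ by Proposition \ref{typeI}, applied to both $\phi$ and $\psi$. With \eqref{Mbound} and \eqref{FL}, this gives
\begin{equation}\label{sifted}
\sum_{\substack{d\leq Y\\ d\in\A_z}}a(d;\phi)=VM(Y)+O\big(VYQ^{-1/\log z}+L^3P^{\frac14}(QY)^{\frac12}\big).
\end{equation}
When $z=3$ we have $\Pi=1$. Then \eqref{level} gives \eqref{sifted} directly, with $Q=1$ and without the first error term.

Put $Y=Xy$ and integrate against $d\nu(y)$. By \eqref{pointwise} and \eqref{Mbound}, the range $y>X$ contributes
$$\ll\int_{y>X}Xy\log(Xy)\,d|\nu|(y)\ll_wL$$
to both the sum and the main term. Since $V\gg1/L$ and $P\leq X^\sigma$, we obtain
$$\sum_{d\in\A_z}w\Big(\frac dX\Big)a(d;\phi)=\frac{VX\M w(1)}{2\zeta_z(2)}\big(\mathcal R+O_w(\mathcal E)\big),\qquad\mathcal R:=\frac{2\zeta_z(2)}{X\M w(1)}\int M(Xy)\,d\nu(y).$$
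Here $\mathcal R\ll_w1$, by \eqref{Mbound}. The same argument, starting from \eqref{count}, shows that
$$\frac12W_z^*(X)=\frac{VX\M w(1)}{2\zeta_z(2)}\big(1+O_w(\mathcal E)\big).$$
Thus $\D(\phi;X)=\mathcal R+O_w(\mathcal E)$, by Lemma \ref{explicit}.

It remains to identify $\mathcal R$. By \eqref{mellin} we have $\int y\log(y/e)\,d\nu(y)=\M w'(1)$. Also $\log(4X/\pi)=L+\log(8e)$. So the first line of $M$ contributes
$$\hp(0)+\frac{\hp(0)}L\Big(\log(8e)+\frac{\M w'(1)}{\M w(1)}\Big)+I-\frac2L\sum_{\substack{p>2\\ j\geq1}}\frac{\log p}{p^j}g(p^{2j})\Big(1-\frac{\mathbf 1_{p\geq z}}{p+1}\Big).$$
Express $\hp(0)=g(1)$ in the second term, and $g(p^{2j})$ in the last, by \eqref{Phi} with $c=1/L$. The result is $\hp(0)+\frac1{2\pi i}\int_{(1/L)}F(r)\Phi(r)\frac{dr}r$.

The second line of $M$ contributes
$$\frac{2\zeta_z(2)}{\M w(1)}\cdot\frac1{2\pi i}\int_{(1-1/L)}\frac{Z(s)\M w(s)}{\zeta_z(2s)}X^{s-1}ds.$$
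Substitute $s=1-r$, and use $G(1-r)=2(2\pi)^{-r}\Gamma(r)\cos(\pi r/2)$ and $X=2\pi e^{1+L}$. This gives $\frac1{2\pi i}\int_{(1/L)}H(r)e^{-Lr}\Phi(r)\frac{dr}r$, as required.
\end{proof}

\subsection{The edge of the support}

The functions $F$ and $H$ are holomorphic and $O_w((1+|r|)^2)$ in the strip $|\Re r|\leq\frac18$, uniformly in $z$. This follows from \eqref{mellin}, Stirling's formula, the convexity bound for $\zeta(2r)$, and the standard bound for $\zeta'/\zeta$ under the Riemann Hypothesis. So the next lemma applies to both.

\begin{lemma}\label{expansion}
Let $E$ be holomorphic and $O((1+|r|)^2)$ for $|\Re r|\leq\frac18$, with Taylor coefficients $e_k$ at $0$. Let $\hp$ be smooth and supported in $[-2,2]$. For $v\in\{0,1\}$ and $K\geq1$, we have
$$\frac1{2\pi i}\int_{(1/L)}E(r)e^{-vLr}\Phi(r)\frac{dr}r=e_0\int_v^\infty\hp(u)\,du+\sum_{k=1}^K\frac{(-1)^{k-1}e_k\hp^{(k-1)}(v)}{L^k}+O_K\Big(\frac{\|\phi\|_{K+2}}{L^{K+1}}\Big).$$
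\end{lemma}

\begin{proof}
Throughout the strip, $E(r)=\sum_{k=0}^Ke_kr^k+O_K(|r|^{K+1})$. Put $r=\xi/L$ and $\Psi(\xi):=\int\hp(u)e^{\xi(u-v)}du$. The integral becomes $\frac1{2\pi i}\int_{(1)}E(\xi/L)\Psi(\xi)\frac{d\xi}\xi$. On this line $\Psi(\xi)\ll_K\|\phi\|_{K+2}|\xi|^{-K-2}$, which bounds the contribution of the Taylor remainder. The other terms are evaluated by Laplace inversion:
$$\frac1{2\pi i}\int_{(1)}\Psi(\xi)\frac{d\xi}\xi=\int_v^\infty\hp(u)\,du,\qquad\frac1{2\pi i}\int_{(1)}\xi^{k-1}\Psi(\xi)\,d\xi=(-1)^{k-1}\hp^{(k-1)}(v).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta:=\log z/\log X\leq\eta_0$ and $\delta:=\max\{\eta^{1/2},\sigma-2\}$. We take $\eta_0\leq1/1600$. Then $(\log X)^{-1/2}\leq\delta\leq\frac14$ and $z^{10}\leq X^{\delta/4}$.

Fix a smooth function $\beta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Write $\phi=\phi_1+\phi_2$, where
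$$\hp_1(u):=\hp(u)\,\beta\Big(\frac{2-|u|}\delta\Big).$$
Then $\hp_1$ is supported in $|u|\leq2-\delta$ and agrees with $\hp$ on $[-\frac32,\frac32]$. The function $\hp_2$ is supported in $2-2\delta\leq|u|\leq\sigma$. All derivatives of $\hp$ vanish at $\pm\sigma$. So on this last set Taylor's formula gives $|\hp^{(j)}(u)|\leq(3\delta)^{B-j}\|\phi\|_B$ for $j\leq B$. By Leibniz's rule,
$$\|\phi_2\|_j\ll_B\delta^{B-j}\|\phi\|_B\quad(j\leq B),\qquad\|\phi_1\|_B\ll_B\|\phi\|_B.$$

We first bound the contribution of $\phi_2$. If $\eta_0$ is small enough in terms of $w$, Theorem \ref{precise} applies to $\psi$ with support $[-1,1]$ and $Q=X^{1/4}$. It gives $\D(\psi;X)\ll_w1$. Since $w\geq0$, it follows that
$$|\D(\phi_2;X)|\leq\mathcal N(\phi_2)\,\D(\psi;X)\ll\delta^{B-6}\|\phi\|_B\leq\big(\eta^A+(\sigma-2)^A\big)\|\phi\|_B.$$

Next we apply Theorem \ref{precise} to $\phi_1$, with $2-\delta$ in place of $\sigma$ and $Q=X^{\delta/4}$. Here
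$$\mathcal E=e^{-\delta/(4\eta)}+L^4X^{-\delta/8}\leq e^{-1/(4\sqrt\eta)}+L^4e^{-\sqrt{\log X}/8}.$$
This is sufficiently small when $\eta_0$ is small and $X$ is large, and it is $O_{K,A}(\eta^A+L^{-K-1})$.

We expand the main term by Lemma \ref{expansion}, with $(E,v)=(F,0)$ and $(E,v)=(H,1)$. Since $F(0)=-1$ and $H(0)=1$, the leading terms combine to give $\hp_1(0)-\int_0^1\hp_1(u)\,du$. Neither this quantity nor the derivatives at $0$ and $1$ change when $\hp_1$ is replaced by $\hp$. This proves the expansion.

The values of $f_1$ and $h_1$ follow by differentiation. One uses $\frac{\Gamma'}\Gamma(\frac12)=-\gamma-2\log2$, $\frac{\zeta'}\zeta(0)=\log2\pi$ and $\frac{\zeta'}\zeta(1+s)=-\frac1s+\gamma+O(|s|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonvanishing}]
We use the argument of \"Ozl\"uk and Snyder. Let $\hp=\rho*\rho$, where $\rho$ is real, even, smooth, supported in $[-1,1]$ and of integral $1$. Then $\phi\geq0$ and $\phi(0)=1$. As $\rho\to\frac12\mathbf 1_{[-1,1]}$ in $L^2$, we have $\hp(0)-\frac12\int_{-1}^1\hp(u)\,du\to\frac18$. Fix $\rho$ so that this quantity is less than $\frac18+\eps$.

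Take $w=\mathbf 1_{[-1,1]}$ and $z=X^\eta$. By Theorem \ref{main}, $\D(\phi;X)\leq\frac18+2\eps$ if $\eta$ is small and $X$ is large. Every root number in the family is $1$, so a central zero has order at least $2$. Hence the proportion of central values that vanish is at most $\frac12\D(\phi;X)$.
\end{proof}

\section{An obstruction to larger support}\label{lattice}

We close with a model showing that a larger support does not follow formally from GRH, the correlations of zeros with total support less than $2$, and the moments. It is a symplectic version of the discrete ensembles used by Tao \cite{Ta} and by Lagarias and Rodgers \cite{LR} to study the Alternative Hypothesis.

The eigenangles $\pm\theta_1,\dots,\pm\theta_N$ of a Haar-random $U\in\mathrm{USp}(2N)$ have density
$$J(\theta):=\frac1{N!}\det\big(\sqrt2\sin k\theta_j\big)_{j,k\leq N}^2$$
with respect to the uniform probability measure on $(\mathbb R/2\pi\mathbb Z)^N$. Let $\mathbb E$ denote integration against the same density, but with each $e^{i\theta_j}$ uniform on the $6N$-th roots of unity. The analogue of $D_X(\chi;\phi)$ is
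$$D(U;\phi):=\frac1{2N}\sum_{m\in\mathbb Z}\hp\Big(\frac m{2N}\Big)\operatorname{Tr}U^m.$$

\begin{proposition}
The functional $\mathbb E$ is given by a probability measure. It agrees with the Haar average on every product $\prod_i\operatorname{Tr}U^{m_i}$ with $\sum_i|m_i|<4N$, and on every product of fewer than $4N$ values of the characteristic polynomial. However, if $\hp$ is smooth and supported in $(-3,3)$, then
$$\lim_{N\to\infty}\mathbb E\,D(U;\phi)=\hp(0)-\frac12\int_{-1}^1\hp(u)\,du-\int_2^3\hp(u)\,du.$$
\end{proposition}

\begin{proof}
Averaging over the $6N$-th roots of unity integrates exactly every trigonometric polynomial of degree less than $6N$. In each variable, $J$ has degree at most $2N$, and the products in question have degree less than $4N$. This proves the first two claims.

For the same reason, averaging $J$ over $\theta_2,\dots,\theta_N$ gives the usual marginal density $1-\frac1N\sum_{k\leq N}\cos2k\theta_1$. Hence
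$$\mathbb E\operatorname{Tr}U^m=2N\,\mathbf 1_{6N\mid m}-\sum_{k=1}^N\big(\mathbf 1_{6N\mid m-2k}+\mathbf 1_{6N\mid m+2k}\big).$$
For $0<m<6N$, this equals $-1$ if $m$ is even and lies in $(0,2N]\cup[4N,6N)$, and it equals $0$ otherwise. The limit follows from the convergence of Riemann sums.
\end{proof}

\end{document}
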